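\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newenvironment{proofs}{\begin{trivlist}\item[]{\bf Proof }}{\hfill$\square$\end{trivlist}}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Autf}{\mathrm{Autf}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\acl}{\mathrm{acl}^{\mathrm{eq}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cont}{\mathbf{Cont}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cc}{2^{\aleph_0}}

\begin{document}

\title{Galois theory of countable saturated structures:\\ a counterexample to Lascar's conjecture}
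\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lascar conjectured that, for a countable saturated structure, every subgroup of index less than $\cc$ in the group of strong automorphisms contains the strong automorphisms over some finite set. We disprove the conjecture. Our counterexample is superstable, and the subgroup has index two. For this structure we also determine the exact obstruction, and we show that the topology on its group of strong automorphisms is not determined by the group law.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

This paper gives a negative answer to a conjecture of Lascar on the extent to which the Galois theory of a countable saturated structure is governed by its abstract automorphism group.

We begin with the case of fields. In infinite Galois theory the finite extensions correspond to the \emph{open} subgroups of the Galois group. One cannot replace `open' by `of finite index', because $\Gal(\overline{\mathbb Q}/\mathbb Q)$ has subgroups of finite index which are not open. Now let $\Omega$ be a countable algebraically closed field of infinite transcendence degree over $\mathbb Q$. Lascar \cite{Las92} proved that the Galois groups of algebraic extensions account for all such behaviour in $\Aut(\Omega/\overline{\mathbb Q})$: a subgroup of index less than $\cc$ always contains the group of automorphisms over $\overline{\mathbb Q(A)}$, for some finite set $A$.

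Caramello \cite{Car} placed infinite Galois theory in a general setting, where a `Galois-type' theory is an equivalence
\[
\Sh({\cal C}^{\mathrm{op}},J_{at})\simeq \Cont(G)
\]
between a topos of sheaves on an atomic site and the topos of continuous actions of an automorphism group $G$. The topology of $G$ is part of the data. One of the problems discussed in \cite[section 5.3]{Car} is how much of a structure can be recovered from its automorphism group. To start from the abstract group, one has first to recognize the continuous actions, and the standard way to do so is to prove that every action on a small set is continuous.

For a countable saturated structure $M$, the part of $\Aut(\Omega/\overline{\mathbb Q})$ is played by the group $\Autf(M)$ of \emph{strong} automorphisms, and that of $\Aut(\Omega/\overline{\mathbb Q(A)})$ by the group $\Autf_A(M)$ of strong automorphisms over $A$. In his address to the 2002 International Congress \cite[section 4]{Las02}, Lascar observed that every known failure of the small index property for such a structure came from the Galois group of its theory. He conjectured that the theorem on fields holds in general: \emph{every subgroup of $\Autf(M)$ of index less than $\cc$ contains $\Autf_A(M)$ for some finite $A\subseteq M$.}

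Our main result, Theorem \ref{main}, refutes this conjecture. For each prime $p$ we construct a countable saturated superstable structure $M$ and a homomorphism from $\Autf(M)$ onto an $\F_p$-vector space of dimension $\cc$ whose restriction to every $\Autf_A(M)$, with $A$ finite, is still surjective. Hence $\Autf(M)$ has $2^{\cc}$ subgroups of index $p$ which contain no $\Autf_A(M)$. This holds for each of the usual definitions of strong automorphism.

The construction exploits the fact that a countable saturated model realizes every type over a finite set, but need not realize every strong type. We attach to each point $x$ of the structure a torsor under a compact group $V$. Other elements, called arrows, name isomorphisms between these torsors. In a large model every isomorphism has a name. In the countable model, the named isomorphisms between two given torsors form a single coset of a countable dense subgroup $W$ of $V$. Modulo $W$ the torsors are therefore canonically identified, and a strong automorphism translates all of them by the same element of $V/W$. This invariant vanishes in large models, where $W=V$, so it is not recorded by the Galois group of the theory. We arrange for infinitely many independent invariants of this kind, of which a finite set of parameters controls only finitely many.

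In section \ref{other} we show that these invariants are the only obstruction for our structure. They compute the abelianization of $\Autf(M)$, and every subgroup of small index contains the intersection of some $\Autf_A(M)$ with the commutator subgroup. We also exhibit a discontinuous automorphism of $\Autf(M)$, and we show by a variant of the construction that two common definitions of strong automorphism can disagree on a countable saturated model.

These results are related to earlier work as follows.
\begin{enumerate}[(i)]
\item The conjecture holds for almost strongly minimal structures \cite{Las92}. The small index property holds for $\omega$-stable $\omega$-categorical structures and for the random graph \cite{HHLS}, and an analogue holds for saturated structures of uncountable cardinality $\lambda=\lambda^{<\lambda}$ \cite{LS}. An analogue of the theorem of \cite{Las92} for ab initio generic structures is given in \cite{Gha}.
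\item The $\omega$-categorical counterexamples to the small index property of Cherlin and Hrushovski and of Evans and Hewitt (see \cite{EH}) rest on discontinuous quotients of a profinite Galois group, and the conjecture was formulated to allow for them. We borrow from them the last step of our argument, the choice of a discontinuous functional on an infinite product.
\item The group $\F_p^{\,\omega}$ with its standard chain of open subgroups is a well-known example of a small profinite group in the sense of Newelski \cite{New}. The use of a family of torsors linked by definable isomorphisms is familiar from the theory of covers and groupoids \cite{Hru}.
\end{enumerate}
Our structure is not $\omega$-categorical, and the special case of the conjecture for $\omega$-categorical structures is not decided here.

\section{Strong automorphisms and their toposes of continuous actions}\label{prelim}

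Languages are countable and may have countably many sorts. The passage to a single sort is explained in Remark \ref{rem}(a). We write $\Aut_A(M)$ for the pointwise stabilizer of $A$ in $\Aut(M)$.

\subsection{Strong automorphisms}\label{strong}

Let $M$ be a countable saturated structure and $A$ a finite subset of it. Following \cite{Las02}, we set
\[
\Autf_A(M)=\big\langle\, \Aut_N(M) \;:\; A\subseteq N\preceq M\,\big\rangle,\qquad \Autf(M)=\Autf_\emptyset(M).
\]
Two other groups go by the same name in the literature. The first is the group $\Autf^{L}_A(M)$ of automorphisms of $M$ which extend to an element of $\Autf_A(\mathfrak C)$, where $\mathfrak C$ is a monster model. For $A=\emptyset$ this is the kernel of the canonical map from $\Aut(M)$ to the Galois group $\Aut(\mathfrak C)/\Autf(\mathfrak C)$ of the theory. The second is the pointwise stabilizer of $\acl(A)$. One always has
\begin{equation}\label{three}
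\Autf_A(M)\subseteq \Autf^{L}_A(M)\subseteq \Aut_{\acl(A)}(M).
\end{equation}

\begin{conjecture}[Lascar {\cite[section 4]{Las02}}]\label{conj}
Let $M$ be a countable saturated structure and let $H$ be a subgroup of $\Autf(M)$ of index less than $\cc$. Then $\Autf_A(M)\subseteq H$ for some finite $A\subseteq M$.
\end{conjecture}

\subsection{The strong topology}\label{topos}

Let $G=\Autf(M)$. The family $\cal B$ of the subgroups $\Autf_A(M)$, with $A$ finite, is downward directed and closed under conjugation. It is thus an algebraic base in the sense of \cite[section 2.1]{Car}. We call the group topology it generates the \emph{strong topology}; it is denoted by ${\cal T}_a$ in \cite{Las02}, and it refines the topology of pointwise convergence.

By \cite[section 2.2]{Car} there is a Galois-type equivalence
\[
\Sh(\Cont_{\cal B}(G),J_{at})\simeq\Cont(G),
\]
where $\Cont_{\cal B}(G)$ is the category of the $G$-sets $G/U$ for $U\in{\cal B}$. The atoms of this topos are the $G$-sets $G/H$ with $H$ open. Conjecture \ref{conj} therefore says that every transitive action of the \emph{abstract} group $G$ on a set of fewer than $\cc$ elements is an atom of $\Cont(G)$.

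\section{A saturated structure}\label{construction}

\subsection{Two profinite sets}

Fix a prime $p$. Let $B=\{0,1\}^\omega$ and $V=\F_p^{\,\omega}$, with the product topologies. For $n<\omega$ let $B_n=\{0,1\}^n$ and $V_n=\F_p^{\,n}$, and let $\pi_n$ denote truncation to the first $n$ coordinates. We also put $V_\infty=V$ and $\pi_\infty=\id$. For $b,b'\in B$ we define
\[
d(b,b')=\sup\{n : \pi_nb=\pi_nb'\}\in\omega\cup\{\infty\}.
\]
A \emph{tree automorphism} is a permutation of $B$ which preserves $d$. A \emph{flag automorphism} is a linear automorphism of $V$ which maps each $\ker\pi_n$ onto itself. They induce automorphisms of the $B_n$ and of the $V_n$ respectively, which we denote by the same letters.

\begin{lemma}\label{move}
Let $R$ be a dense subset of $B$, $W$ a dense subgroup of $V$, and $n<\omega$.
\begin{enumerate}[(i)]
\item If $F\subseteq B$ is finite and $b\in B\setminus F$, there is a tree automorphism $\alpha$ which fixes $F$ and $B_n$ pointwise and satisfies $\alpha b\in R$.
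\item If $F\subseteq V$ is a finite subgroup and $v\in V\setminus F$, there is a flag automorphism $u$ which fixes $F$ and $V_n$ pointwise and satisfies $uv\in W$.
\end{enumerate}
\end{lemma}

\begin{proofs}
$(i)$ Choose $m\geq n$ with $\pi_mb\notin\pi_mF$, and $r\in R$ with $\pi_mr=\pi_mb$. Let $\alpha$ add $r-b$, coordinatewise modulo $2$, to the sequences which begin with $\pi_mb$, and let it fix all other sequences.

$(ii)$ Choose $m\geq n$ with $\pi_mv\notin\pi_mF$, and $w\in W$ with $\pi_mw=\pi_mv$. There is a linear form $\varphi$ on $V$ which factors through $\pi_m$, vanishes on $F$ and has $\varphi(v)=1$. Put
\[
u(z)=z+\varphi(z)(w-v).
\]
Since $\varphi(w-v)=0$, the map $u$ is invertible. It is the identity on $\ker\pi_m$ and induces the identity on $V_m$, so it is a flag automorphism. It fixes $F$ and sends $v$ to $w$.
\end{proofs}

\subsection{Labelled graphs}

\begin{definition}
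A \emph{labelled graph} consists of
\begin{itemize}
\item a set $X$ of \emph{points}, with a map $\beta:X\to B$; we call $\beta x$ the \emph{branch} of $x$ and write $d(x,y)$ for $d(\beta x,\beta y)$;
\item a set $C$ of \emph{arrows}, with source and target maps $s,t:C\to X$; the \emph{depth} of an arrow $c$ is $d(c)=d(sc,tc)$;
\item a \emph{label} $\ell(c)\in V_{d(c)}$ for each arrow $c$.
\end{itemize}
Its \emph{fibres} are the sets $\beta^{-1}(b)$, for $b\in B$, and the sets $C(x,y,v)$ of arrows from $x$ to $y$ with label $v$, for $x,y\in X$ and $v\in V_{d(x,y)}$. Fibres may be empty.
\end{definition}

To a labelled graph we associate a structure with the sorts
\[
X,\qquad C,\qquad B_n,\qquad V_n,\qquad Y_n=X\times V_n\qquad(n<\omega).
\]
Its functions are
\begin{itemize}
\item the truncations $B_{n+1}\to B_n$, $V_{n+1}\to V_n$ and $Y_{n+1}\to Y_n$;
\item the addition of $V_n$, the action of $V_n$ on $Y_n$ by translation, and the projection $Y_n\to X$;
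\item the maps $\pi_n\circ\beta:X\to B_n$ and $s,t:C\to X$.
\end{itemize}
For each $n$ it has one relation $\tau_n\subseteq C\times Y_n\times Y_n$, where $\tau_n(c,(x,a),(y,a'))$ holds if and only if
\[
sc=x,\qquad tc=y,\qquad n\leq d(c)\qquad\text{and}\qquad a'-a=\pi_n\ell(c).
\]
The element $(x,0)$ of $Y_n$ is not distinguished. Thus $Y_n(x)=\{x\}\times V_n$ is a $V_n$-torsor, and an arrow $c$ names an isomorphism of torsors $Y_n(sc)\to Y_n(tc)$ for each finite $n\leq d(c)$.

\begin{lemma}\label{aut}
Let a labelled graph be given. Let $\alpha$ be a tree automorphism, $u$ a flag automorphism, $\sigma$ a permutation of $X$ with $\beta\sigma=\alpha\beta$, and $f:X\to V$ a function. Let $\rho$ be a permutation of $C$ such that, for every arrow $c$,
\begin{equation}\label{compat}
\begin{gathered}
s(\rho c)=\sigma(sc),\qquad t(\rho c)=\sigma(tc),\\
\ell(\rho c)=u\,\ell(c)+\pi_{d(c)}\big(f(tc)-f(sc)\big).
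\end{gathered}
\end{equation}
Then $\alpha$, $u$, $\sigma$, $\rho$ and the maps $(x,a)\mapsto(\sigma x,\,ua+\pi_nf(x))$ on the $Y_n$ form an automorphism of the associated structure.

Conversely, every automorphism which fixes all the $B_n$ and $V_n$ pointwise is of this form, with $\alpha=\id$ and $u=\id$, for a unique triple $(\sigma,f,\rho)$.
\end{lemma}

\begin{proofs}
The given maps commute with the functions of the language, and the formula for $\ell(\rho c)$ says exactly that the relations $\tau_n$ are preserved.

Conversely, let $g$ fix the $B_n$ and $V_n$ pointwise, and let $\sigma$ and $\rho$ be its restrictions to $X$ and $C$. Then $\beta\sigma=\beta$. Since $g$ commutes with the action of $V_n$, we have $g(x,a)=(\sigma x,a+f_n(x))$ for a unique $f_n(x)\in V_n$. Since $g$ commutes with truncation, the $f_n(x)$ are the truncations of a unique $f(x)\in V$. Preservation of $s$, $t$ and the $\tau_n$ gives \eqref{compat}.
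\end{proofs}

Let $R\subseteq B$ be a dense subset, $W\subseteq V$ a dense subgroup and $\kappa$ an infinite cardinal. We denote by $M_\kappa(R,W)$ the structure associated to the labelled graph
\[
X=R\times\kappa,\qquad C=\{(x,y,v,i) : x,y\in X,\ v\in\pi_{d(x,y)}W,\ i<\kappa\},
\]
where $\beta$ is the first projection and $(x,y,v,i)$ goes from $x$ to $y$ with label $v$. As $W$ is dense, arrows of finite depth $d$ carry all the labels in $V_d$. Arrows of infinite depth carry only the labels in $W$. We put
\[
M(R,W)=M_\omega(R,W),\qquad \mathbb M_\kappa=M_\kappa(B,V),
\]
and we regard $M(R,W)$ as a substructure of $\mathbb M_\kappa$.

\subsection{Saturation and superstability}

From now on $R$ and $W$ are countable and dense, so that $M(R,W)$ is countable. For instance, both may consist of the sequences which are eventually zero.

\begin{lemma}\label{embed}
Let $M'$ be an elementary extension of $M=M(R,W)$, and let $\kappa\geq|M'|+\cc$. Then the inclusion $M\subseteq\mathbb M_\kappa$ extends to an elementary embedding of $M'$ into $\mathbb M_\kappa$.
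\end{lemma}

\begin{proofs}
We first check that $M'$ is associated to a labelled graph which extends that of $M$. The finite sorts $B_n$ and $V_n$ are the same in $M'$ as in $M$, so each point $x$ of $M'$ has a branch in $B$. The sets $Y_n(x)$ form an inverse system of finite $V_n$-torsors. Choose a compatible sequence of elements in it, taking the zero sequence when $x\in M$. This identifies $Y_n(x)$ with $\{x\}\times V_n$.

Let $c$ be an arrow of $M'$ from $x$ to $y$. The relation $\tau_n(c,-,-)$ is empty if $x$ and $y$ have different images in $B_n$. Otherwise it is the graph of a $V_n$-equivariant bijection $Y_n(x)\to Y_n(y)$, and these bijections commute with truncation. Indeed, for each $n$ these are first-order statements which hold in $M$. So the bijections are the translations by the truncations of a unique $\ell(c)\in V_{d(x,y)}$, as required.

The following first-order statements also hold in $M$, by the density of $R$ and $W$. Each element of $B_n$ is the image of infinitely many points. If $x$ and $y$ have the same image in $B_n$, then for all $e\in Y_n(x)$ and $e'\in Y_n(y)$ there are infinitely many $c$ with $\tau_n(c,e,e')$. It follows that every fibre of $M'$, empty or not, is defined by a partial type over $M'$ whose finite parts have infinitely many solutions.

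There are at most $\kappa$ fibres. By compactness, $M'$ has an elementary extension of cardinality $\kappa$ in which each of them has $\kappa$ elements. We repeat this step $\omega$ times, keeping the identifications already chosen. The union is an elementary extension $M''$ of $M'$, associated to a labelled graph all of whose fibres have cardinality $\kappa$. Each fibre meets $M$ either in the empty set or in a set indexed by $\omega$. Extend this to an indexing of the fibre by $\kappa$. We obtain an isomorphism $M''\cong\mathbb M_\kappa$ which is the identity on $M$.
\end{proofs}

For a subset $A$ of one of our structures, let $X_A$ be the set of points \emph{involved} in $A$. These are the points in $A$, the sources and targets of the arrows in $A$, and the projections to $X$ of the elements of $A$ lying in some $Y_n$.

\begin{theorem}\label{sat}
The structure $M=M(R,W)$ is saturated, and its theory is superstable. If $R'\subseteq R$ is dense in $B$, then $M(R',W)$ is an elementary substructure of $M$.
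\end{theorem}

\begin{proofs}
By Lemma \ref{embed}, both $M(R',W)$ and $M$ are elementary substructures of $\mathbb M_\kappa$ for $\kappa=\cc$. This gives the last assertion.

In the rest of the proof we use Lemma \ref{aut} in $\mathbb M_\kappa$. There, any data $(\alpha,u,\sigma,f)$ determine by \eqref{compat} a permutation of the set of fibres of arrows. All these fibres have cardinality $\kappa$, so we may define $\rho$ by choosing, for each fibre, an arbitrary bijection onto the corresponding fibre.

\emph{Saturation.} Let $A\subseteq M$ be finite. By Lemma \ref{embed}, every $1$-type over $A$ is realized by some element $e$ of $\mathbb M_\kappa$, where $\kappa=\cc$. It suffices to find an automorphism of $\mathbb M_\kappa$ which fixes $A$ pointwise and sends $e$ into $M$. We may assume $e\notin M$, so that $e$ is not in a finite sort. Choose $n$ larger than every $k$ such that $A$ meets $B_k$, $V_k$ or $Y_k$, and larger than the depth of every arrow of finite depth in $A$.

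Suppose first that $e$ is a point $x$, or lies in some $Y_k(x)$. If $\beta x\in R$, let $\alpha=\id$. Otherwise $\beta x\notin\beta(X_A)$, and Lemma \ref{move}(i) gives a tree automorphism $\alpha$ fixing $\beta(X_A)$ and $B_n$ pointwise with $\alpha\beta x\in R$. In both cases there is a permutation $\sigma$ of the points, with $\beta\sigma=\alpha\beta$, which fixes $X_A$ pointwise and sends $x$ into $M$. Take $u=\id$ and $f=0$. Every fibre containing an arrow of $A$ corresponds to itself, and we take $\rho$ to be the identity on it. The resulting automorphism is as required.

Suppose now that $e$ is an arrow. Apply the previous case to its source and add the image to $A$, then do the same for its target. We may thus assume that both lie in $A$. Let $v=\ell(e)$. If $e$ has finite depth, or if $v\in W$, then the fibre of $e$ contains infinitely many arrows of $M$, and we exchange $e$ with one of them which is not in $A$.

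In the remaining case $v\in V\setminus W$. Let $F\subseteq W$ be the finite subgroup generated by the labels of the arrows of infinite depth in $A$. Lemma \ref{move}(ii) gives a flag automorphism $u$ fixing $F$ and $V_n$ pointwise with $uv\in W$. Take $\alpha=\id$, $\sigma=\id$ and $f=0$. Every fibre containing an arrow of $A$ corresponds to itself, and we take $\rho$ to be the identity on it. The fibre of $e$ is not one of these. It corresponds to $C(se,te,uv)$, which meets $M$, so we can choose $\rho$ with $\rho e\in M$.

\emph{Superstability.} Let $A$ be a subset of cardinality $\lambda\geq\cc$ of an elementary extension of $M$. By Lemma \ref{embed} we may assume that $A\subseteq\mathbb M_\kappa$ and that $\mathbb M_\kappa$ realizes all $1$-types over $A$. Consider the automorphisms with $\alpha=\id$, $u=\id$ and $f=0$ for which $\sigma$ fixes $X_A$ and $\rho$ fixes $A\cap C$ pointwise. They fix $A$ pointwise.

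Under this group, the orbit of a point outside $X_A$ is determined by its branch. The orbit of $(x,a)\in Y_k$ is determined by $a$ and the orbit of $x$. The orbit of an arrow outside $A$ is determined by its label, by the orbits of its source and target, and by whether these two points are equal. Hence there are at most $\lambda$ orbits, and at most $\lambda$ types in one variable over $A$. So the theory is $\lambda$-stable for all $\lambda\geq\cc$.
\end{proofs}

\section{The counterexample}\label{counter}

Let $M=M(R,W)$, and let $G$ be the group of automorphisms of $M$ which fix all the $B_n$ and $V_n$ pointwise. By Lemma \ref{aut} we write its elements as triples $g=(\sigma_g,f_g,\rho_g)$. We have
\begin{equation}\label{cocycle}
f_{gh}(x)=f_g(\sigma_hx)+f_h(x)\qquad(g,h\in G,\ x\in X).
\end{equation}
Since $B$ has no isolated points, we can fix a partition of $R$ into two sets $R_1$ and $R_2$, both dense in $B$.

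\subsection{Logical statement}

Call a function $f:X\to V$ \emph{admissible} if $f(y)-f(x)\in W$ whenever $\beta x=\beta y$. The following observation is the source of the counterexample.

\begin{lemma}\label{admissible}
The function $f_g$ is admissible for every $g\in G$.
\end{lemma}

\begin{proofs}
If $\beta x=\beta y$, there is an arrow $c$ from $x$ to $y$ of infinite depth and label $0$. By \eqref{compat}, the arrow $\rho_gc$ has infinite depth and label $f_g(y)-f_g(x)$. It is an arrow of $M$, so its label lies in $W$.
\end{proofs}

We shall use three kinds of elements of $G$.
\begin{itemize}
\item For admissible $f$, let $D_f=(\id,f,\rho)$, where
\[
\rho(x,y,v,i)=\big(x,y,\,v+\pi_{d(x,y)}(f(y)-f(x)),\,i\big).
\]
Admissibility ensures that $\rho$ is a permutation of $C$. We have $D_{f+f'}=D_fD_{f'}$.
\item For a permutation $\sigma$ of $X$ with $\beta\sigma=\beta$, let $S_\sigma=(\sigma,0,\rho)$, where $\rho(x,y,v,i)=(\sigma x,\sigma y,v,i)$.
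\item An element $(\id,0,\rho)$ is called \emph{vertical}. It is given by an arbitrary permutation of each fibre of arrows.
\end{itemize}

\begin{proposition}\label{same}
We have $G=\Autf(M)=\Autf^L_\emptyset(M)=\Aut_{\acl(\emptyset)}(M)$.
\end{proposition}

\begin{proofs}
The sorts $B_n$ and $V_n$ are finite, so $\Aut_{\acl(\emptyset)}(M)\subseteq G$. By \eqref{three} it remains to prove that $G\subseteq\Autf(M)$. Let $N_j=M(R_j,W)$ for $j=1,2$. These are elementary substructures of $M$ by Theorem \ref{sat}.

For $g\in G$, the element $g\,(S_{\sigma_g}D_{f_g})^{-1}$ is vertical, so $G$ is generated by elements of the three kinds above. An element $D_f$ or $S_\sigma$ is the product of its part over the branches in $R_1$, which fixes $N_2$ pointwise, and its part over the branches in $R_2$, which fixes $N_1$ pointwise. A vertical element is the product of its part on the fibres contained in $N_1$, which fixes $N_2$ pointwise, and its part on the other fibres, which fixes $N_1$ pointwise.
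\end{proofs}

Let $Q$ be the quotient of the product $(V/W)^R$ by the subgroup of families with finite support. This is an $\F_p$-vector space of cardinality at most $\cc$, and the constant families give an embedding of $V/W$ into it. So it has dimension $\cc$.

\begin{theorem}\label{main}
Let $M=M(R,W)$ be the countable saturated superstable structure of Theorem \ref{sat}.
\begin{enumerate}[(i)]
\item The formula $\Phi(g)(\beta x)=f_g(x)+W$ defines a homomorphism
\[
\Phi:\Autf(M)\to(V/W)^R.
\]
For every finite $A\subseteq M$, the image $\Phi(\Autf_A(M))$ consists exactly of the families which vanish on the finite set $\beta(X_A)$.
\item The induced homomorphism $\Psi:\Autf(M)\to Q$ maps $\Autf_A(M)$ onto $Q$, for every finite $A\subseteq M$.
\item The group $\Autf(M)$ has $2^{\cc}$ normal subgroups of index $p$ which contain $\Autf_A(M)$ for no finite $A\subseteq M$.
\end{enumerate}
In particular, Conjecture \ref{conj} is false.
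\end{theorem}

\begin{proofs}
$(i)$ By Proposition \ref{same} and Lemma \ref{admissible}, $\Phi$ is well defined on $\Autf(M)=G$. It is a homomorphism by \eqref{cocycle}, because $\sigma_hx$ and $x$ have the same branch.

Let $A\subseteq N\preceq M$ and $g\in\Aut_N(M)$. Each $x\in X_A$ belongs to $N$. The sets $Y_n(x)$ are finite and definable over $x$, so they are contained in $N$ too. Hence $f_g(x)=0$. It follows that every family in $\Phi(\Autf_A(M))$ vanishes on $\beta(X_A)$.

Conversely, a family which vanishes on $\beta(X_A)$ lifts to a function $h:R\to V$ which vanishes on $\beta(X_A)$. Write $h=h_1+h_2$, where $h_j$ vanishes on $R_j\cup\beta(X_A)$. The function $h_j\circ\beta$ is admissible. The automorphism $D_{h_j\circ\beta}$ fixes pointwise the structure
\[
M\big(R_j\cup\beta(X_A),\,W\big),
\]
which contains $A$ and is an elementary substructure of $M$ by Theorem \ref{sat}. So $D_{h\circ\beta}=D_{h_1\circ\beta}D_{h_2\circ\beta}$ belongs to $\Autf_A(M)$, and its image under $\Phi$ is the given family.

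$(ii)$ Every element of $Q$ is represented by a family which vanishes on the finite set $\beta(X_A)$.

$(iii)$ The space $Q$ has $2^{\cc}$ hyperplanes. Their inverse images under $\Psi$ are distinct normal subgroups of index $p$. By $(ii)$, none of them contains a group $\Autf_A(M)$.
\end{proofs}

\begin{remarks}\label{rem}\leavevmode
\begin{enumerate}[(a)]
\item A one-sorted counterexample is obtained in the usual way. Take the disjoint union of the sorts of $M$, with a unary predicate for each sort and with the functions replaced by their graphs. Add a countably infinite set $Z$ on which no relation holds. The resulting structure $M^\flat$ is countable, saturated and superstable, and $N\cup Z\preceq M^\flat$ whenever $N\preceq M$. A strong automorphism of $M^\flat$ restricts to an element of $G$, and every element of $\Autf_{A\cap M}(M)$, extended by the identity on $Z$, belongs to $\Autf_A(M^\flat)$. So $(ii)$ and $(iii)$ hold for $M^\flat$.
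\item The result does not depend on the definition of strong automorphism. Over $\emptyset$ the three groups in \eqref{three} coincide, by Proposition \ref{same}, and over a finite set we have used the smallest of them. Moreover, the elementary substructures used to produce strong automorphisms are all saturated.
\item The countability of the model is essential to the argument. In $\mathbb M_\kappa$ every element of $V$ is the label of an arrow, every function $X\to V$ occurs as some $f_g$, and the target of $\Phi$ is zero.
\end{enumerate}
\end{remarks}

\subsection{Categorical formulation}

In the language of section \ref{topos}, the theorem exhibits a whole topos of actions of the Galois group which the associated Galois-type topos does not detect.

\begin{corollary}
Give $G=\Autf(M)$ the strong topology. Restriction along $\Psi$ embeds the topos of $Q$-sets as a full subcategory of the category of actions of the abstract group $G$. An object of this subcategory belongs to $\Cont(G)$ if and only if the action on it is trivial. In particular, there are $2^{\cc}$ pairwise non-isomorphic transitive $G$-sets with $p$ elements which are not objects of $\Cont(G)$.
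\end{corollary}

\begin{proofs}
Restriction along a surjective homomorphism is full and faithful. If an element of a $Q$-set has open stabilizer in $G$, it is fixed by some $\Autf_A(M)$, and hence by all of $Q$, by Theorem \ref{main}(ii). For the last assertion, take the quotients of $Q$ by its hyperplanes.
\end{proofs}

\section{Further consequences of the construction}\label{other}

\subsection{The subgroups of small index}

We now show that $\Phi$ is the only obstruction to Conjecture \ref{conj} for our structure. We use the method of generic automorphisms of \cite{HHLS}, through the following two published results.

A Polish group $K$ has \emph{ample generics} if its action on $K^n$ by simultaneous conjugation has a comeagre orbit for every $n$. In such a group, every subgroup of index less than $\cc$ is open \cite[Theorem 6.9]{KR}.

The second result is a criterion due to Rosendal \cite[Proposition 3.2]{BMT}. A continuous, topologically transitive action of a Polish group on a Polish space has a comeagre orbit provided that the following holds. For every neighbourhood $U$ of the identity and every non-empty open set $O$, there is a non-empty open $O'\subseteq O$ such that $O_1\cap U\cdot O_2\neq\emptyset$ for all non-empty open $O_1,O_2\subseteq O'$.

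Let $K=\ker\Phi$. This is the group of the $g\in G$ for which $f_g$ takes its values in $W$. It acts on the countable set $(X\times W)\sqcup C$, by $(x,w)\mapsto(\sigma_gx,w+f_g(x))$ and by $\rho_g$. In this action $K$ is the full automorphism group of a structure, namely the one with a predicate for each branch, the translation by each element of $W$, and the ternary relation
\[
\big\{\big(c,(sc,w),(tc,w')\big) : \pi_{d(c)}(w'-w)=\ell(c)\big\}.
\]
So $K$ is a Polish group for the topology of pointwise convergence on this set.

Call a finite set $E\subseteq X\sqcup C$ \emph{closed} if it contains the sources and targets of its arrows. The \emph{restriction} of $g\in K$ to $E$ is the triple of the restrictions of $\sigma_g$, $f_g$ and $\rho_g$. The subgroups $K_E$, consisting of the elements with the same restriction to $E$ as the identity, form a basis of neighbourhoods of the identity.

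\begin{lemma}\label{ample}
The Polish group $K$ has ample generics.
\end{lemma}

\begin{proofs}
By a \emph{partial symmetry} between finite closed sets $E$ and $E'$ we mean a triple $(\sigma,f,\rho)$ of the following kind: $\sigma$ is a branch-preserving bijection between their points, $f$ is a function $E\cap X\to W$, and $\rho$ is a bijection between their arrows which satisfies \eqref{compat} with $u=\id$.

We claim that finitely many partial symmetries $(\sigma_j,f_j,\rho_j)$ extend to elements of $K$ which leave invariant a common finite closed set containing their domains. Let $X^*$ be the set of points in their domains and ranges. Extend each $\sigma_j$ to a branch-preserving permutation of $X^*$, and by the identity outside $X^*$. Extend each $f_j$ by zero. Let $F$ be a finite subgroup of $W$ which contains the values of the $f_j$ and the labels of the arrows of infinite depth in the domains and ranges. Let $m$ exceed the indices of all the arrows there. Let $E^*$ consist of $X^*$ and the arrows $(x,y,v,i)$ with $x,y\in X^*$ and $i<m$, where we require $v\in F$ if $d(x,y)=\infty$.

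The pair $(\sigma_j,f_j)$ permutes the non-empty fibres of arrows and preserves the set of those which meet $E^*$. Every non-empty fibre is countably infinite, and those which meet $E^*$ do so in exactly $m$ elements. Hence $\rho_j$ extends to a permutation of $C$ which satisfies \eqref{compat} and preserves $E^*\cap C$. This proves the claim.

Now let $O\subseteq K^n$ be non-empty and open, and let $U$ be a neighbourhood of the identity. By the claim, there is a finite closed set $E$ with $K_E\subseteq U$, and a non-empty open set $O'\subseteq O$ defined by prescribing restrictions to $E$ which leave $E$ invariant.

Let $O_1,O_2\subseteq O'$ be non-empty and open. By the claim again, we may shrink $O_i$ so that it is defined by prescribing restrictions to a finite closed set $E_i\supseteq E$ which leave $E_i$ invariant. The non-empty fibres are infinite, so there is a partial symmetry with domain $E_2$ and with $f=0$ which is the identity on $E$ and moves $E_2\setminus E$ off $E_1$. Extend it to $k\in K_E$. Then $kO_2k^{-1}$ is defined by prescribing restrictions to the invariant set $kE_2$. We have $E_1\cap kE_2=E$, and on $E$ the two prescriptions agree. Their union is therefore an $n$-tuple of partial symmetries of $E_1\cup kE_2$, which extends to a tuple in $O_1\cap kO_2k^{-1}$.

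The same argument with $E=\emptyset$ shows that the action is topologically transitive. Rosendal's criterion now applies.
\end{proofs}

\begin{theorem}\label{corrected}
Let $M=M(R,W)$ and $G=\Autf(M)$.
\begin{enumerate}[(i)]
\item The kernel of $\Phi$ is the commutator subgroup $[G,G]$. Thus the abelianization of $G$ is $(V/W)^R$.
\item Every subgroup of $G$ of index less than $\cc$ contains $\Autf_A(M)\cap[G,G]$ for some finite $A\subseteq M$.
\item Every homomorphism from $G$ to a group of cardinality less than $\cc$ factors through $\Phi$.
\end{enumerate}
\end{theorem}

\begin{proofs}
By Lemma \ref{ample}, $K$ has a comeagre conjugacy class $\Gamma$.

$(i)$ For $k\in K$ the sets $k\Gamma$ and $\Gamma$ meet. So $k=g'g^{-1}$ with $g$ and $g'$ conjugate, and $k$ is a commutator. Conversely $[G,G]\subseteq K$, since the target of $\Phi$ is abelian. Finally, $\Phi$ is surjective by Theorem \ref{main}(i).

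$(ii)$ If $H$ has index less than $\cc$ in $G$, then $H\cap K$ has index less than $\cc$ in $K$. So it contains $K_E$ for some finite closed $E$. An element $g$ of $\Autf_E(M)$ fixes $E$ pointwise, and $f_g$ vanishes on $E\cap X$, as in the proof of Theorem \ref{main}(i). Hence $\Autf_E(M)\cap K\subseteq K_E\subseteq H$.

$(iii)$ The kernel of such a homomorphism meets $K$ in an open normal subgroup of $K$. This subgroup meets the dense class $\Gamma$, so it contains $\Gamma$, and therefore it is all of $K$.
\end{proofs}

Thus the subgroups $\Autf_A(M)\cap[G,G]$ form an algebraic base for which all actions of $G$ on sets of fewer than $\cc$ elements are continuous.

\subsection{Failure of reconstruction}

The purpose of a small index theorem is to recover a topology from a group law. For our structure this conclusion fails as well.

\begin{theorem}
The abstract group $G=\Autf(M)$ has an automorphism $\theta$ which is not continuous as a map from the strong topology to the topology of pointwise convergence. In particular, no topology between these two is invariant under the automorphisms of $G$.
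\end{theorem}

\begin{proofs}
Choose $w\in W\setminus\{0\}$, and let $z=D_f$ for the constant function $f=w$. Then $z$ acts trivially on $X$ and $C$ and translates each $Y_n$ by $\pi_nw$. It is central in $G$, has order $p$, and satisfies $\Phi(z)=0$. Let $\chi:G\to\F_p$ be the composite of $\Psi$ with a non-zero linear form on $Q$, and put
\[
\theta(g)=g\,z^{\chi(g)}.
\]
This is a homomorphism because $z$ is central. It is bijective because $\chi(z)=0$.

Choose $n$ with $\pi_nw\neq0$, and an element $e\in Y_n$. For every finite $A$ containing $e$, Theorem \ref{main}(ii) gives $g\in\Autf_A(M)$ with $\chi(g)=1$. Then $\theta(g)e=ze\neq e$. So $\theta$ maps no $\Autf_A(M)$ into the stabilizer of $e$.
\end{proofs}

\subsection{Two notions of strong automorphism}

The groups $\Autf(M)$ and $\Autf^L_\emptyset(M)$ are often identified, as in \cite[section 4]{Las02}, and they agree for the structure above. A simpler form of the construction shows that they can differ.

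\begin{proposition}
There is a countable saturated superstable structure $M_0$ such that $\Autf(M_0)$ has index $\cc$ in $\Autf^L_\emptyset(M_0)$. So the canonical map from $\Aut(M_0)/\Autf(M_0)$ to the Galois group of the theory of $M_0$ is not injective.
\end{proposition}

\begin{proofs}
Repeat section \ref{construction} with $B$, $R$ and all the $B_n$ replaced by one-point sets, so that all arrows have infinite depth. The proofs are unchanged, except that Lemma \ref{move}(i) is no longer needed. We obtain a countable saturated superstable structure $M_0$ with an elementary extension $\mathbb M_\kappa$. As before, $\Phi(g)=f_g(x)+W$ is independent of the point $x$, and defines a homomorphism to $V/W$ on the automorphisms of $M_0$ which fix the finite sorts pointwise.

An elementary substructure of $M_0$ contains the finite sorts, some point $x$, and all the sets $Y_n(x)$. Hence $\Phi$ vanishes on $\Autf(M_0)$.

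Now let $v\in V$, regarded as a constant function. Divide the points of $\mathbb M_\kappa$ into two sets $X_1$ and $X_2$ of cardinality $\kappa$, and write $v=f_1+f_2$, where $f_j$ vanishes on $X_j$. In $\mathbb M_\kappa$ the automorphism $D_f$ is defined for every function $f$. Choose a permutation $\sigma_j$ which maps the points of $M_0$ into $X_j$. Then $D_{f_j}$ fixes pointwise the elementary substructure $S_{\sigma_j}(M_0)$. The product $D_{f_1}D_{f_2}$ restricts to the automorphism $D_v$ of $M_0$. Extending the two factors to a monster model, we see that $D_v\in\Autf^L_\emptyset(M_0)$. Since $\Phi(D_v)=v+W$, the homomorphism $\Phi$ maps $\Autf^L_\emptyset(M_0)$ onto $V/W$, which has cardinality $\cc$.
\end{proofs}

\section{Conclusions and future work}

The Galois groups of a theory over finite sets do not account for all the subgroups of small index in the group of strong automorphisms of its countable saturated model. Even for a superstable theory there can be further quotients, which come from the strong types that the model omits.

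The construction leaves two questions open. The first is Conjecture \ref{conj} for $\omega$-categorical structures. Such a structure realizes every strong type over a finite set, so a counterexample would need a different mechanism. The second is the variant of the conjecture in which $H$ is assumed to have small index in the whole of $\Aut(M)$. This is a stronger assumption than Lascar's, and our subgroups are not shown to arise in this way.

Finally, Theorem \ref{corrected} suggests asking whether the new obstruction is always abelian. Precisely, if $M$ is countable, saturated and stable, must every quotient of $\Autf(M)$ of cardinality less than $\cc$ be an abelian group?

\begin{thebibliography}{99}

\bibitem{BMT} I. Ben Yaacov, J. Melleray and T. Tsankov, Metrizable universal minimal flows of Polish groups have a comeagre orbit, \emph{Geom. Funct. Anal.} 27 (2017), 67--77.

\bibitem{Car} O. Caramello, Topological Galois theory, arXiv:1301.0300 (2013); \emph{Adv. Math.} 291 (2016), 646--695. Section numbers refer to the version of January 2013.

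\bibitem{EH} D. M. Evans and P. R. Hewitt, Counterexamples to a conjecture on relative categoricity, \emph{Ann. Pure Appl. Logic} 46 (1990), 201--209.

\bibitem{Gha} Z. Ghadernezhad, The small index property of automorphism groups of ab-initio generic structures, arXiv:1510.00586.

\bibitem{HHLS} W. Hodges, I. Hodkinson, D. Lascar and S. Shelah, The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph, \emph{J. London Math. Soc.} (2) 48 (1993), 204--218.

\bibitem{Hru} E. Hrushovski, Groupoids, imaginaries and internal covers, \emph{Turkish J. Math.} 36 (2012), 173--198.

\bibitem{KR} A. S. Kechris and C. Rosendal, Turbulence, amalgamation, and generic automorphisms of homogeneous structures, \emph{Proc. London Math. Soc.} (3) 94 (2007), 302--350.

\bibitem{Las92} D. Lascar, Les automorphismes d'un ensemble fortement minimal, \emph{J. Symbolic Logic} 57 (1992), 238--251.

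\bibitem{Las02} D. Lascar, Automorphism groups of saturated structures; a review, in \emph{Proceedings of the International Congress of Mathematicians (Beijing, 2002)}, Vol. II, 25--33; arXiv:math/0304205.

\bibitem{LS} D. Lascar and S. Shelah, Uncountable saturated structures have the small index property, \emph{Bull. London Math. Soc.} 25 (1993), 125--131.

\bibitem{New} L. Newelski, Small profinite groups, \emph{J. Symbolic Logic} 66 (2001), 859--872.

\end{thebibliography}

\end{document}
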